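\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{slashed}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sdiv}{\mathfrak{d}}
\newcommand{\scurl}{\mathfrak{c}}
\newcommand{\stwist}{\mathfrak{t}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\onab}{\mathring{\nabla}}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

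\title[Sharp decay for spin-$s$ fields]{Sharp decay and peeling for massless fields with data of arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to constant factors, the best pointwise bound for the null components of a free massless spin-$s$ field on Minkowski space, and for their derivatives, in terms of the norm of the Cauchy datum in a weighted Sobolev space $W^{\sigma,p}_\delta$. The result covers every spin, every real weight, every $1\le p\le\infty$ and the whole future of the initial surface, under a condition on $\sigma$ which is shown to be necessary. At the critical integer weights a logarithm appears, with the exact power $1-1/p$. In particular, for $p>1$, all solutions peel if and only if $\delta<-2s-1$. We also construct Hertz potentials for all real weights, with no loss at the integers. This sharpens and completes results of Andersson, B\"ackdahl and Joudioux.
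\end{abstract}

\maketitle

\section{Introduction}

The decay of a massless field on Minkowski space is governed by the falloff of its Cauchy datum. For one particular falloff, Christodoulou and Klainerman \cite{CK} obtained pointwise estimates for the spins 1 and 2 by the vector field method \cite{Kl}, and Shu \cite{Shu} treated the remaining spins. Under the stronger falloff required by conformal compactification, Penrose \cite{Pe} had derived the peeling property. The two regimes were connected by Andersson, B\"ackdahl and Joudioux \cite{ABJ}, whose result we now recall.

Let $2s$ be a positive integer and consider, for a symmetric spinor field with $2s$ indices, the Cauchy problem
\begin{equation}\label{eq:cauchy}
\nabla^{AA'}\phi_{A\dots F}=0,\qquad \phi_{A\dots F}|_{t=0}=\varphi_{A\dots F},\qquad D^{AB}\varphi_{AB\dots F}=0,
\end{equation}
the constraint being void for $s=1/2$. Let $\phi_0,\dots,\phi_{2s}$ be the null components of the field, and put $u=t-r$, $v=t+r$ and $\jb{u}=(1+u^2)^{1/2}$. The field is said to peel if $\phi_i=\mathcal{O}(r^{i-2s-1})$ along outgoing null rays for all $i$. Let $H^j_\delta$ be the weighted Sobolev space of Bartnik \cite{Ba}, whose elements behave roughly like $r^\delta$. By \cite[Theorem 7.7]{ABJ}, if $\delta$ is not an integer, then in the region $t>r/3$,
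\begin{equation}\label{eq:ABJ}
|\phi_i|\le C\Vert\varphi\Vert_{H^3_\delta}
\begin{cases}
\jb{v}^{i-2s-1}\jb{u}^{\delta+2s+1-i}&\text{if }\delta<i-2s-1,\\
\jb{v}^{\delta}&\text{if }\delta>i-2s-1.
\end{cases}
\end{equation}
There are corresponding bounds for $n$ derivatives in terms of the $H^{n+3}_\delta$ norm. The proof represents the field by a Hertz potential, whose data are found by inverting a power of the Laplacian, and this step excludes the integer weights. These include all the weights at which a component ceases to peel. Moreover, \eqref{eq:ABJ} uses one derivative more than \cite{CK}. The scalar estimate needed to remove this derivative is left as an open problem in \cite[Section 5]{ABJ}. No lower bounds are proved there.

Much of the related work concerns asymptotic expansions and conformal energies. Logarithmic terms at null infinity were exhibited for the spin-2 field by Friedrich \cite{Fr}. For general spin their relation to the expansion of the data was studied by Taujanskas and Valiente Kroon \cite{TV} and by Schneider and Khera \cite{SK}, and for wave equations by Kadar and Kehrberger \cite{KK}. Mason and Nicolas \cite{MN} characterized a Sobolev version of peeling for the spins $1/2$ and $1$ on the Schwarzschild spacetime, and Pham \cite{Ph} derived decay for all spins from conformally regular data. Our question is a different one: how large can the field be at a given point, when only a weighted norm of the datum is known?

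In this paper we answer this question on the full scale of spaces $W^{\sigma,p}_\delta$, which contains $H^j_\delta=W^{j,2}_\delta$ as well as the classical pointwise falloff conditions ($p=\infty$). For $\gamma\in\R$ and $t\ge0$, let
\begin{equation}\label{eq:w}
w_\gamma=w_\gamma(u,v)=
\begin{cases}
\jb{u}^\gamma&\text{if }\gamma<0,\\
\bigl(1+\log(\jb{v}/\jb{u})\bigr)^{1-1/p}&\text{if }\gamma=0,\\
\jb{v}^\gamma&\text{if }\gamma>0.
\end{cases}
\end{equation}
Our main result, Theorem~\ref{thm:main}, states in particular that
\begin{equation}\label{eq:intro}
\sup_{\Vert\varphi\Vert_{W^{\sigma,p}_\delta}\le1}\bigl|(r\slashed{\nabla})^m\partial_u^l\partial_v^k\phi_i(t,x)\bigr|\;\asymp\;\jb{v}^{i-2s-1-k}\,w_{\delta+2s+1-i-l}
\end{equation}
for every real $\delta$, uniformly in $t\ge0$ and $x\neq0$. Here $\slashed\nabla$ is the angular gradient and $\asymp$ denotes a two-sided bound. The only hypothesis is
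\[
\sigma-(k+l+m)>\max(3/p,\,1+1/p),
\]
with equality allowed when $p=1$ or $p=\infty$, and this hypothesis is necessary. Thus \eqref{eq:ABJ} holds with $H^\sigma_\delta$ in place of $H^3_\delta$ exactly when $\sigma>3/2$, and its rates are optimal. At the missing weight $\delta=i-2s-1$ the optimal rate along outgoing rays is $r^{i-2s-1}\sqrt{\log r}$. The theorem also gives the exact weight needed for each further derivative at null infinity, see Corollary~\ref{cor:peel}.

The method is most easily explained for the Maxwell field. If $X^{AA'}$ is the position vector and $\pi_{A'}$ is constant, then
\[
\psi=\phi_{AB}X^{AA'}X^{BB'}\pi_{A'}\pi_{B'}
\]
solves the scalar wave equation. This is Penrose's spin lowering, see \cite{Pe} and \cite[\S6.4]{PR}. A version of it is familiar from the analysis of the middle Maxwell component on black hole backgrounds \cite{Bl,AA}. Given a direction in $\R^3$, one can choose $\pi_{A'}$ so that $\psi=v^2\phi_0$ on the whole half-plane of points lying in that direction. Since the data of $\psi$ have weight $\delta+2$, the bound for $\phi_0$ follows from a scalar estimate, and no elliptic equation has to be solved. Derivatives are handled by conformal symmetries tangent to the same half-plane. For the lower bounds we construct a datum supported in an annulus which radiates into the required component, and superpose its dilates.

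Although Hertz potentials are not needed for the upper bounds, it is natural to ask whether integer weights obstruct their existence. Theorem~\ref{thm:rep} shows that they do not: a single linear construction works for all real weights. We reduce the problem to the inversion of the curl, again by spin lowering. Such a transfer from the de Rham complex is the principle of the Bernstein--Gelfand--Gelfand construction, used on bounded domains by \v{C}ap and Hu \cite{CH}. Potentials for integer spin, without weighted estimates, are constructed in \cite{HHL}. For $s=1$, $p=2$ and $\delta<-2$, the required estimate also follows from work of N\"utzi \cite{Nu}.

\subsection*{Overview of this paper}
Section~\ref{sec:prelim} fixes the notation and the function spaces. Initial data for the Hertz potential are constructed in Section~\ref{sec:pot}, which is used only for Theorem~\ref{thm:rep}. The scalar estimate is proved in Section~\ref{sec:wave}. Upper and lower bounds for spinor fields are the subject of Sections~\ref{sec:upper} and~\ref{sec:lower}, and the results are assembled in Section~\ref{sec:main}. Two facts on Sobolev spaces are proved in Appendix~\ref{sec:app}.

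\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
We use the spinor conventions of \cite{PR,ABJ}, with signature ${+}{-}{-}{-}$. The Cartesian coordinates are $(t,x^1,x^2,x^3)$, and $x=r\omega$ with $\omega\in\Sph$. We write $\tau_{AA'}=\sqrt2\nabla_{AA'}t$, $D_{AB}=\tau_{(A}{}^{A'}\nabla_{B)A'}$ and $\Delta=D_{AB}D^{AB}=-\sum_j\partial_j^2$. Spinor indices are often suppressed, and pointwise norms are those defined by $\tau_{AA'}$. The constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$ never depend on the point or on the datum.

Let $\partial_u=\frac12(\partial_t-\partial_r)$ and $\partial_v=\frac12(\partial_t+\partial_r)$. Locally on $\Sph$, choose a smooth dyad, depending only on $\omega$, with
\[
o_A\iota^A=1,\qquad o^A\bar o^{A'}\nabla_{AA'}=\sqrt2\,\partial_v,\qquad \iota^A\bar\iota^{A'}\nabla_{AA'}=\sqrt2\,\partial_u .
\]
For $0\le i\le 2s$ we put $a=2s-i$ and
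\[
\phi_i=\phi_{A_1\dots A_aB_1\dots B_i}\,o^{A_1}\cdots o^{A_a}\iota^{B_1}\cdots\iota^{B_i}.
\]
The dyad is unique up to a phase. For fixed $(u,v)$, $\phi_i$ is therefore a section of the Hermitian line bundle of spin weight $s-i$ over $\Sph$. We denote by $\onab=r\slashed\nabla$ the standard covariant derivative on the unit sphere, acting on tensors with values in this bundle. It commutes with $\partial_u$ and $\partial_v$.

By rotation invariance it will be enough to work on the half-plane
\[
H=\{t\ge0,\ x^1=x^2=0,\ x^3>0\},
\]
where $\omega=e_3$. The values of $o^A,\iota^A$ at $e_3$, regarded as constant spinors, are denoted by $o_*^A,\iota_*^A$.

\subsection{Analytic framework}
For $\sigma\ge0$ and $1\le p<\infty$, $W^{\sigma,p}$ is the Sobolev--Slobodeckij space. By $W^{\sigma,\infty}$ we mean the space $C^\sigma$ with bounded derivatives, which is a H\"older space if $\sigma\notin\N_0$. The norms are chosen rotation invariant, and $p'$ is the exponent conjugate to $p$. We refer to \cite{Tr} for the standard properties of these spaces.

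Let $\beta_0$ be a smooth, radial, nonincreasing function on $\R^3$, equal to $1$ for $r\le1$ and to $0$ for $r\ge2$. For $\nu\ge1$ let $\beta_\nu(x)=\beta_0(2^{-\nu}x)-\beta_0(2^{1-\nu}x)$. Then $\sum_{\nu\ge0}\beta_\nu=1$.

\begin{definition}\label{def:spaces}
For a field $f$ on $\R^3$, let $f_{[\nu]}(x)=(\beta_\nu f)(2^\nu x)$. For $\delta\in\R$, the space $W^{\sigma,p}_\delta$ is defined by the norm
\[
\Vert f\Vert_{\sigma,p,\delta}=\bigl\Vert\bigl(2^{-\nu\delta}\Vert f_{[\nu]}\Vert_{W^{\sigma,p}}\bigr)_{\nu\ge0}\bigr\Vert_{\ell^p}.
\]
The closed subspace of symmetric spinors of valence $2s$ which satisfy the constraint in \eqref{eq:cauchy} is denoted by $Z^{\sigma,p}_\delta$.
\end{definition}

For integer $\sigma$ this norm is equivalent to Bartnik's norm $\sum_{j\le\sigma}\Vert\jb{r}^{j-\delta-3/p}D^jf\Vert_{L^p}$. For the fractional spaces, see \cite{Ma}. The definition shows that differentiation maps $W^{\sigma+1,p}_\delta$ to $W^{\sigma,p}_{\delta-1}$, and that multiplication by a polynomial of degree $d$ maps $W^{\sigma,p}_\delta$ to $W^{\sigma,p}_{\delta+d}$. It also shows that, for $f\in C_c^\infty(\R^3\setminus\{0\})$ and $R\ge1$,
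\begin{equation}\label{eq:dilates}
\Vert f(\cdot/R)\Vert_{\sigma,p,\delta}\le C_fR^\delta,\qquad
\Bigl\Vert\sum_{\nu\ge0}c_\nu2^{\nu\delta}f(2^{-\nu}\cdot)\Bigr\Vert_{\sigma,p,\delta}\le C_f\Vert c\Vert_{\ell^p}.
\end{equation}

The function \eqref{eq:w} arises as follows. Fix $C_1,C_2>0$ and let $J=\{\nu\ge0: C_1\jb{u}\le2^\nu\le C_2\jb{v}\}$. If $J$ is not empty, then
\begin{equation}\label{eq:sum}
\bigl\Vert(2^{\nu\gamma})_{\nu\in J}\bigr\Vert_{\ell^{p'}}\asymp w_\gamma .
\end{equation}
For $\gamma\ne0$ this is a geometric sum, and for $\gamma=0$ one counts the elements of $J$.

\begin{definition}
A pair $(\alpha,p)$ is \emph{admissible} if $\alpha>\max(3/p,1+1/p)$, or if it is one of the pairs $(3,1)$ and $(1,\infty)$.
\end{definition}

\subsection{Fundamental operators}
The divergence, curl and twistor operators on symmetric spinors are
\[
(\sdiv\varphi)_{C\dots F}=D^{AB}\varphi_{ABC\dots F},\quad
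(\scurl\varphi)_{A\dots F}=D_{(A}{}^{G}\varphi_{B\dots F)G},\quad
(\stwist\eta)_{A\dots F}=D_{(AB}\eta_{C\dots F)}.
\]
The field equation splits into $\partial_t\phi=\sqrt2\,\scurl\phi$ and $\sdiv\phi=0$. For a distribution $\varphi$ satisfying the constraint, the unique solution of \eqref{eq:cauchy} is the solution of $\square\phi=0$ with data $(\varphi,\sqrt2\,\scurl\varphi)$.

The following algebraic facts are taken from \cite[Section 2.3, Proposition 7.1 and Appendix A]{ABJ}.

\begin{proposition}[Andersson--B\"ackdahl--Joudioux]\label{prop:ABJ}
There is a rotation equivariant operator $\GG$ on symmetric spinors of valence $2s$, with constant coefficients and homogeneous of order $2s-1$, with the following properties.
\begin{enumerate}
\item If $\chi_{A\dots F}=\tau_{AA'}\cdots\tau_{FF'}\widetilde\chi^{A'\dots F'}$ solves the wave equation with data $(0,\sqrt2\,\zeta)$, then $\nabla_{AA'}\cdots\nabla_{FF'}\widetilde\chi^{A'\dots F'}$ solves \eqref{eq:cauchy} with $\varphi=\GG\zeta$.
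\item For $s=1/2$, $\GG$ is the identity. For $s\ge1$,
\begin{equation}\label{eq:G}
\sdiv\GG=0,\qquad\GG\stwist=0,\qquad\Delta^{\lfloor s\rfloor}=\stwist\mathcal F\sdiv+\GG\BB,\qquad\GG\BB=\BB\GG .
\end{equation}
Here $\mathcal F$ has constant coefficients and is homogeneous of order $2\lfloor s\rfloor-2$, and $\BB$ is a multiple of $\scurl$ for integer $s$ and of the identity otherwise.
\end{enumerate}
\end{proposition}

\section{Initial data for the potential with arbitrary weight}\label{sec:pot}

In this section $s\ge1$, and we solve $\GG\zeta=\varphi$. The operators we use only couple comparable radii, which is why no weight is exceptional. We first treat smooth fields, allowing a loss of derivatives, and then recover the optimal regularity.

\subsection{The spin-1 case}
The next lemma is a quantitative form of the classical poloidal--toroidal decomposition, see \cite{Bk}.

\begin{lemma}\label{lem:curl}
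There is a linear map $E\mapsto\mathcal AE$ from smooth divergence free vector fields on $\R^3$ to smooth vector fields such that $\curl\mathcal AE=E$ and
\[
\Vert\mathcal AE\Vert_{j,p,\gamma+1}\lesssim\Vert E\Vert_{j+1,p,\gamma}\qquad(j\in\N_0,\ 1\le p\le\infty,\ \gamma\in\R).
\]
\end{lemma}

\begin{proof}
Let $L=x\times D$, so that $L^2$ is the Laplacian of the unit sphere. Let $G\in L^1(SO(3))$ be the Green function of the corresponding bi-invariant Laplacian on $SO(3)$, and put
\[
\Gamma f(x)=\int_{SO(3)}G(\varrho)f(\varrho x)\,\ud\varrho .
\]
Then $L^2\Gamma f=f$ whenever $f$ has mean zero on all spheres centered at the origin. Being an average of rotations, $\Gamma$ preserves $C^\infty(\R^3)$ and is bounded on $W^{j,p}_\gamma$.

By the divergence theorem, $x\cdot E$ and $x\cdot\curl E$ have mean zero on these spheres. Let
\[
f=\Gamma(x\cdot E),\qquad g=\Gamma(x\cdot\curl E),\qquad\mathcal AE=Lf-xg .
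\]
The estimate is then immediate. We have the identities $x\cdot\curl=L\cdot{}$, $x\cdot L=0$, $\curl(xg)=-Lg$ and $\curl\curl Lf=L\Delta f$. They give
\[
x\cdot\curl\mathcal AE=L^2f=x\cdot E,\qquad x\cdot\curl\curl\mathcal AE=L^2g=x\cdot\curl E.
\]
Hence the divergence free field $E-\curl\mathcal AE$ is tangent to the spheres, and defines a closed and coclosed 1-form on each of them. Since $\Sph$ carries no nonzero harmonic 1-form, this field vanishes.
\end{proof}

\subsection{The spin-$s$ case}

\begin{lemma}\label{lem:smooth}
There is a linear map $\TT_0$, defined on smooth $\varphi$ with $\sdiv\varphi=0$, such that $\GG\TT_0\varphi=\varphi$ and
\[
\Vert\TT_0\varphi\Vert_{j,p,\delta+2s-1}\lesssim\Vert\varphi\Vert_{j+1,p,\delta}\qquad(j\in\N_0,\ 1\le p\le\infty,\ \delta\in\R).
\]
\end{lemma}

\begin{proof}
Identify vectors with symmetric 2-spinors, so that $D_{AB}x^{CD}=\epsilon_{(A}{}^C\epsilon_{B)}{}^D$. For a constant spinor $\lambda$ write $(x\lambda)^A=x^{AB}\lambda_B$. Then
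\begin{equation}\label{eq:xl}
D_{AB}(x\lambda)^C=\epsilon_{(A}{}^C\lambda_{B)},\qquad\lambda^A\lambda^BD_{AB}(x\lambda)^C=0 .
\end{equation}
We regard symmetric spinors as symmetric multilinear forms. The vector product then takes the form $(E\times h)(\lambda,\lambda)=c_0E(\lambda,h\lambda)$ for a constant $c_0\ne0$.

For constant spinors $\mu,\lambda$, consider the vector field
\[
E^{\mu,\lambda}_{AB}=\varphi_{ABC\dots F}\,(x\lambda-\mu)^C\cdots(x\lambda-\mu)^F .
\]
It is divergence free, by the constraint, \eqref{eq:xl} and the symmetry of $\varphi$. It is a homogeneous polynomial of degree $2s-2$ in $(\mu,\lambda)$. Let $A^{\mu,\lambda}$ be any polynomial of the same kind, with smooth coefficients, such that $\curl A^{\mu,\lambda}=E^{\mu,\lambda}$. Define a symmetric spinor $\zeta$ of valence $2s$ by
\begin{equation}\label{eq:zeta}
\zeta(x)(\lambda,\dots,\lambda)=A^{x\lambda,\lambda}(x)(\lambda,\lambda).
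\end{equation}
We claim that $\GG\zeta=c_s\varphi$, where $c_s\neq0$ depends only on $s$.

First, $\GG\zeta$ does not depend on the choice of $A$. Two choices differ by a gradient $D_{AB}f^{\mu,\lambda}$, with $f^{\mu,\lambda}$ homogeneous of degree $2s-2$ in $(\mu,\lambda)$. By the second identity in \eqref{eq:xl}, this changes \eqref{eq:zeta} by $\lambda^A\lambda^BD_{AB}\bigl(f^{x\lambda,\lambda}(x)\bigr)$. Thus $\zeta$ changes by an element of the range of $\stwist$, and $\GG\stwist=0$.

Next, fix $x_0$ and choose the Poincar\'e potential $A(x_0+h)=\int_0^1\theta E(x_0+\theta h)\times h\,\ud\theta$. This gives
\[
\zeta(x_0+h)(\lambda,\dots,\lambda)=c_0\int_0^1\theta(\theta-1)^{2s-2}\,\varphi(x_0+\theta h)(\lambda,h\lambda,\dots,h\lambda)\,\ud\theta .
\]
The integrand contains $2s-1$ explicit factors of $h$. Hence $\GG\zeta(x_0)$ is obtained from $\varphi(x_0)$ by a fixed linear map. This map commutes with $SU(2)$, so by Schur's lemma it is a scalar $c_s$.

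To see that $c_s\ne0$, note that $\lambda\mapsto e_3\lambda$ is invertible. We can therefore choose $\kappa_A\neq0$ and $c_1\ne0$ with $\kappa_A(e_3\lambda)^A=c_1\kappa_A\lambda^A$ for all $\lambda$. Taking $\lambda=\kappa$ shows that $\varphi=\exp(x^3)\kappa_A\cdots\kappa_F$ satisfies the constraint. For this field choose $A(x)=\int_{-\infty}^0E(x+\theta e_3)\times e_3\,\ud\theta$. Then
\[
\zeta=c_0c_1^{2s-1}\Bigl(\int_{-\infty}^0\theta^{2s-2}e^\theta\,\ud\theta\Bigr)\varphi
\]
is a nonzero multiple of $\varphi$. By \eqref{eq:G}, $\BB\GG\varphi=\Delta^{\lfloor s\rfloor}\varphi\ne0$. So $\GG\zeta\ne0$, and the claim follows.

Finally take $A^{\mu,\lambda}=\mathcal AE^{\mu,\lambda}$ and $\TT_0\varphi=\zeta/c_s$. The coefficient in $E^{\mu,\lambda}$ of a monomial of degree $d$ in $\lambda$ is $\varphi$ multiplied by a polynomial of degree $d$ in $x$. By Lemma~\ref{lem:curl}, the corresponding coefficient of $A^{\mu,\lambda}$ is bounded in $W^{j,p}_{\delta+d+1}$. The substitution $\mu=x\lambda$ multiplies it by a polynomial of degree $2s-2-d$, which gives the weight $\delta+2s-1$.
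\end{proof}

\begin{proposition}\label{prop:T}
There is a linear map $\TT$, defined on all locally integrable $\varphi$ with $\sdiv\varphi=0$, such that $\GG\TT\varphi=\varphi$ and
\[
\Vert\TT\varphi\Vert_{\sigma+2s-1,p,\delta+2s-1}\lesssim\Vert\varphi\Vert_{\sigma,p,\delta}
\]
for all $\delta\in\R$, $\sigma\ge0$ and $1<p<\infty$. If $\sigma\notin\N_0$, the values $p=1,\infty$ are allowed as well.
\end{proposition}

\begin{proof}
Let $\mathcal E$ be convolution with the fundamental solution of $\Delta^{\lfloor s\rfloor}$, a multiple of $r^{2\lfloor s\rfloor-3}$. Put $\tilde\beta_\nu=\sum_{|\nu'-\nu|\le3}\beta_{\nu'}$ and
\[
\mathcal P\varphi=\sum_{\nu\ge0}\beta_\nu\,\BB\mathcal E(\tilde\beta_\nu\varphi),\qquad\mathcal R\varphi=\varphi-\GG\mathcal P\varphi .
\]
The kernel of $\BB\mathcal E$ is homogeneous of degree $2s-4$. By interior elliptic regularity, $\BB\mathcal E$ maps $W^{\sigma,p}_{\mathrm{comp}}$ to $W^{\sigma+2s-1,p}_{\mathrm{loc}}$ for the stated $\sigma$ and $p$. Rescaling each term by $2^\nu$ shows that $\mathcal P$ satisfies the estimate claimed for $\TT$.

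Let $O_\nu=\{2^{\nu-1}<r<2^{\nu+1}\}$ for $\nu\geq1$, and $O_0=\{r<2\}$. By \eqref{eq:G} and the constraint, on $O_\nu$ we have
\[
\mathcal R\varphi=\stwist\mathcal F\mathcal E\bigl([\sdiv,\tilde\beta_\nu]\varphi\bigr)
-\GG\sum_{|\nu'-\nu|\le1}\beta_{\nu'}\,\BB\mathcal E\bigl((\tilde\beta_{\nu'}-\tilde\beta_\nu)\varphi\bigr).
\]
In this formula $\mathcal E$ acts only on fields supported at distance at least $2^{\nu-2}$ from $O_\nu$. So $\mathcal R\varphi$ is smooth, and by homogeneity of the kernel,
\[
\sup_{O_\nu}|D^j\mathcal R\varphi|\le C_j\,2^{-\nu j}\sum_{|\nu'-\nu|\le4}\Vert\varphi_{[\nu']}\Vert_{L^1}.
\]
Hence $\Vert\mathcal R\varphi\Vert_{j,p,\delta}\lesssim\Vert\varphi\Vert_{0,p,\delta}$ for every $j$. Also $\sdiv\mathcal R\varphi=0$, because $\sdiv\GG=0$. By Lemma~\ref{lem:smooth}, the map $\TT=\mathcal P+\TT_0\mathcal R$ has the required properties.
\end{proof}

\section{Estimates for the scalar wave equation with initial data of low regularity}\label{sec:wave}

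A smooth solution of $\square\psi=0$ with data $(\psi,\partial_t\psi)|_{t=0}=(f,g)$ is given for $t>0$ by Kirchhoff's formula
\begin{equation}\label{eq:kirchhoff}
\psi(t,x)=\frac1{4\pi t^2}\int_\Sigma f+\frac1{4\pi t}\int_\Sigma(g+\partial_{\mathbf n}f),\qquad\Sigma=\{y:|y-x|=t\},
\end{equation}
where $\mathbf n$ is the outer unit normal. Note that $|u|\le|y|\le v$ on $\Sigma$. In \cite{As,ABJ} the integrands are bounded pointwise. We use a trace inequality instead.

\begin{proposition}\label{prop:wave}
Let $(\alpha,p)$ be admissible and $\gamma\in\R$. If $\square\psi=0$ with data in $W^{\alpha,p}_\gamma\times W^{\alpha-1,p}_{\gamma-1}$, then $\psi$ is continuous and, for $t\ge0$,
\[
|\psi(t,x)|\lesssim\jb{v}^{-1}w_{\gamma+1}\bigl(\Vert f\Vert_{\alpha,p,\gamma}+\Vert g\Vert_{\alpha-1,p,\gamma-1}\bigr).
\]
\end{proposition}

\begin{remark}
The case $\alpha=p=2$ is the estimate asked for in \cite[Section 5]{ABJ}. Decay estimates for scalar waves with data in fractional weighted Sobolev spaces go back to D'Ancona, Georgiev and Kubo \cite{DGK}. What we need here is the exact dependence on an arbitrary real weight.
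\end{remark}

\begin{proof}
Assume first that the data are smooth and that $t>0$. Let $h=(Df,g)$ and
\[
c_\nu=2^{-\nu\gamma}\Vert f_{[\nu]}\Vert_{W^{\alpha,p}}+2^{-\nu(\gamma-1)}\Vert h_{[\nu]}\Vert_{W^{\alpha-1,p}} .
\]
Then $\Vert c\Vert_{\ell^p}$ is bounded by a constant times the norm of the data. Suppose that the support of $\beta_\nu$ meets $\Sigma$, and write $R=2^\nu$. Then $|u|\le2R$ and $\jb{u}/3\le R\le2\jb{v}$.

We apply Lemma~\ref{lem:trace} to the sphere $R^{-1}\Sigma$. It shows that the part of $\Sigma$ in $\{|y|\le2R\}$ has area $\lesssim\min(t,R)^2$, and that
\[
\sup|\beta_\nu f|\lesssim R^\gamma c_\nu,\qquad\Vert\beta_\nu h\Vert_{L^2(\Sigma)}\lesssim R^\gamma c_\nu .
\]
By the Cauchy--Schwarz inequality,
\[
\frac1{t^2}\int_\Sigma\beta_\nu|f|+\frac1t\int_\Sigma\beta_\nu|h|\lesssim\min(1,R/t)R^\gamma c_\nu .
\]
Since $\jb{v}\le1+2t+|u|\le5\max(t,R)$, we have $\min(1,R/t)\le5R/\jb{v}$. Therefore
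\begin{equation}\label{eq:dyadic}
|\psi(t,x)|\lesssim\jb{v}^{-1}\sum_{\jb{u}/3\le2^\nu\le2\jb{v}}2^{\nu(\gamma+1)}c_\nu .
\end{equation}
H\"older's inequality and \eqref{eq:sum} give the estimate, which extends to $t=0$ by continuity.

For general data we mollify. The mollified data have uniformly bounded weighted norms. They converge locally in $W^{\alpha,p}\times W^{\alpha-1,p}$ if $p<\infty$, and in $C^1\times C^0$ if $p=\infty$. On a compact set of points $(t,x)$, only finitely many $\nu$ occur in \eqref{eq:dyadic}. So the solutions converge locally uniformly, and the estimate passes to the limit.
\end{proof}

\section{Upper bounds for spinor fields by spin lowering}\label{sec:upper}

In this section and the next we fix $0\le i\le2s$, nonnegative integers $k,l,m$ with sum $n$, and a nonzero polynomial $P$ of degree $k$. Recall that $a=2s-i$. We study
\[
Q^0\phi=\onab^m\partial_u^l\partial_v^k\phi_i\qquad\text{and}\qquad Q\phi=\onab^m\partial_u^lP(v\partial_v)\phi_i .
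\]
If $\phi_i$ has an expansion in the powers $v^{-a-1},v^{-a-2},\dots$, then the first power not annihilated by $P(v\partial_v)$ is $v^{-q}$, where
\begin{equation}\label{eq:q}
q=\min\{j\in\mathbb Z:\ j\ge2s+1-i,\ P(-j)\ne0\}.
\end{equation}
With $d=q-a-1$ we can write
\begin{equation}\label{eq:P0}
P(z)=P_0(z+q)\prod_{j=1}^d(z+a+j),\qquad P_0(0)\ne0 .
\end{equation}
For $P(z)=z(z-1)\cdots(z-k+1)$ we have $Q=v^kQ^0$ and $q=a+1$.

\subsection{Reduction to scalar waves}
For a spinor $Y$ of the appropriate valence, define
\[
\psi[Y]=\phi_{A_1\dots A_aB_1\dots B_i}X^{A_1A_1'}\cdots X^{A_aA_a'}\,Y_{A_1'\dots A_a'}^{B_1\dots B_i}.
\]

\begin{lemma}\label{lem:lower}
Let $\phi$ be a smooth massless field. If $Y$ is constant, then $\square\psi[Y]=0$. Moreover,
\begin{equation}\label{eq:lowering}
v^a\phi_i=\psi[Y(\omega)],\qquad\text{where }Y(\omega)=(-\sqrt2)^a\,\bar\iota_{A_1'}\cdots\bar\iota_{A_a'}\iota^{B_1}\cdots\iota^{B_i}.
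\end{equation}
\end{lemma}

\begin{proof}
We have $\square\phi=0$ and $\nabla_{CC'}X^{AA'}=\epsilon_C{}^A\epsilon_{C'}{}^{A'}$. In $\square\psi[Y]$, the terms with one derivative on $\phi$ and one on a factor $X$ vanish by the field equation. The terms with derivatives on two different factors $X$ contain a trace of $\phi$, and vanish by symmetry. For \eqref{eq:lowering}, note that $X=v\partial_v+u\partial_u$, that is,
\[
\sqrt2\,X^{AA'}=v\,o^A\bar o^{A'}+u\,\iota^A\bar\iota^{A'}.
\]
Hence $-\sqrt2\,X^{AA'}\bar\iota_{A'}=v\,o^A$.
\end{proof}

Let $S=t\partial_t+r\partial_r$, let $\Omega_j=x^3\partial_j-x^j\partial_3$ for $j=1,2$, and let
\[
U=\tfrac12(\partial_t-\partial_3),\qquad V=\tfrac12(S+x^3\partial_t+t\partial_3),\qquad K=(t+x^3)(S+1)-(t^2-r^2)U .
\]
These operators map solutions of the wave equation to solutions. For the special conformal operator $K$, this follows from $US=(S+1)U$ and the identities
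\[
\square\bigl((t+x^3)\psi\bigr)=4U\psi,\qquad\square\bigl((t^2-r^2)\psi\bigr)=4(S+2)\psi,
\]
valid when $\square\psi=0$. The operators $U,V,K$ are tangent to $H$, and
\begin{equation}\label{eq:onH}
U=\partial_u,\qquad V=v\partial_v,\qquad K=v(v\partial_v+1)\qquad\text{on }H.
\end{equation}
The fields $\Omega_1,\Omega_2$ form a frame on $\Sph$ near $e_3$, which is orthonormal at $e_3$. For a word $I\in\{1,2\}^m$, let $Q_I\phi$ be the corresponding component of $Q\phi$ on $H$. For any word $I$, let $\Omega^I$ be the corresponding product of the $\Omega_j$.

\begin{lemma}\label{lem:reduction}
There are constant spinors $Y_{II'}$ such that, for every smooth massless field $\phi$, the scalar wave
\begin{equation}\label{eq:Psi}
\Psi_I=K^dU^l\Bigl(\Omega^I\psi[Y(e_3)]+\sum_{|I'|<m}\Omega^{I'}\psi[Y_{II'}]\Bigr)
\end{equation}
satisfies
\begin{equation}\label{eq:reduction}
Q_I\phi=v^{1-q}\,P_0(V+1)\Psi_I\qquad\text{on }H.
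\end{equation}
\end{lemma}

\begin{proof}
At $e_3$, the $I$-component of $\onab^m$ is $\Omega^I$ plus a constant linear combination of shorter products. Apply this to \eqref{eq:lowering} and use the Leibniz rule. The derivatives of $Y(\omega)$ at $e_3$ are constant spinors. So on $H$ the $I$-component of $\onab^m(v^a\phi_i)$ has the form of the bracket in \eqref{eq:Psi}.

Write $\vartheta=v\partial_v$, so that $\vartheta v^j=v^j(\vartheta+j)$ as operators. By \eqref{eq:onH} and induction, $K^d=v^d(\vartheta+1)\cdots(\vartheta+d)$ on $H$. Using \eqref{eq:P0}, we get
\[
P(\vartheta)v^{-a}=v^{-a}P_0(\vartheta+d+1)v^{-d}K^d=v^{1-q}P_0(\vartheta+1)K^d,
\]
which proves \eqref{eq:reduction}.
\end{proof}

\subsection{Proof of the upper bounds}

\begin{proposition}\label{prop:upper}
Let $(\sigma-n,p)$ be admissible, $\delta\in\R$ and $\varphi\in Z^{\sigma,p}_\delta$. Then $\phi$ is of class $C^n$ and, for $t\ge0$ and $r>0$,
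\begin{align}
|\nabla^j\phi|&\lesssim\jb{v}^{-1}w_{\delta+1-j}\Vert\varphi\Vert_{\sigma,p,\delta}&&(j\le n),\label{eq:up1}\\
|Q\phi|&\lesssim v^{-q}w_{\delta+q-l}\Vert\varphi\Vert_{\sigma,p,\delta}&&(v\ge1),\label{eq:up2}\\
|Q^0\phi|&\lesssim\Vert\varphi\Vert_{\sigma,p,\delta}&&(v\le1).\label{eq:up3}
\end{align}
\end{proposition}

\begin{proof}
Since $\partial_t\phi=\sqrt2\,\scurl\phi$, the Cartesian components of $\nabla^j\phi$ are scalar waves with data in $W^{\sigma-n,p}_{\delta-j}\times W^{\sigma-n-1,p}_{\delta-j-1}$. Proposition~\ref{prop:wave} gives $\phi\in C^n$ and \eqref{eq:up1}. Mollification in $x$ preserves the constraint and converges locally in $C^n$, so we may now assume that $\varphi$ is smooth.

The operator $\phi\mapsto P_0(V+1)\Psi_I$ has order at most $n$. Under dilations, $\psi[Y]$, $K$ and $U$ have degrees $a$, $1$ and $-1$, while $V$ and $\Omega_j$ have degree $0$. Consequently the coefficients of the derivatives of order $j$ are homogeneous polynomials in $(t,x)$ of degree $j+a+d-l=j+q-1-l$, and they vanish if this number is negative. After replacing time derivatives by $\sqrt2\,\scurl$, we see that the data of $P_0(V+1)\Psi_I$ are bounded by $C\Vert\varphi\Vert_{\sigma,p,\delta}$ in
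\[
W^{\sigma-n,p}_\gamma\times W^{\sigma-n-1,p}_{\gamma-1},\qquad\gamma=\delta+q-1-l .
\]
Proposition~\ref{prop:wave} and \eqref{eq:reduction} give \eqref{eq:up2} on $H$, hence everywhere by rotation invariance.

Finally, $\partial_u^l\partial_v^k\phi_i$ is the contraction of $\nabla^{k+l}\phi$ with a spinor depending only on $\omega$. Thus $|Q^0\phi|\lesssim\sum_{j\le m}r^j|\nabla^{k+l+j}\phi|$, and \eqref{eq:up3} follows from \eqref{eq:up1}.
\end{proof}

\section{Lower bounds for spinor fields represented by potentials}\label{sec:lower}

For arbitrary $\sigma\ge0$, $1\le p\le\infty$ and $\delta\in\R$, let
\[
\mathcal N=\sup\bigl\{|Q\phi(t,x)|:\ \varphi\in C_c^\infty\cap Z^{\sigma,p}_\delta,\ \Vert\varphi\Vert_{\sigma,p,\delta}\le1\bigr\},
\]
and define $\mathcal N^0$ in the same way from $Q^0$. By rotation invariance, both depend only on $(u,v)$. All our examples have the form introduced by Penrose \cite{Pe},
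\begin{equation}\label{eq:potential}
\phi_{A\dots F}=\bar\iota_*^{A'}\cdots\bar\iota_*^{F'}\nabla_{AA'}\cdots\nabla_{FF'}\chi,\qquad\square\chi=0,
\end{equation}
with $\chi$ a scalar. Such a field solves the massless equation. Its datum therefore satisfies the constraint, and it is supported in the support of the data of $\chi$. We shall use the relation
\begin{equation}\label{eq:null}
\bar\iota_*^{A'}\nabla_{AA'}(t-x^3)=\sqrt2\,o_{*A}.
\end{equation}
Throughout this section, $I$ is the word $(1,\dots,1)$ of length $m$.

\subsection{Two model solutions}

\begin{lemma}\label{lem:radiating}
There is a smooth solution $\phi^*$ of \eqref{eq:cauchy}, with datum $\varphi^*$ supported in $\{1<r<2\}$, such that $v^qQ_I\phi^*\to1$ on $H$ as $(u,1/v)\to(0,0)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the plane $\{t=x^3=0\}$, and let $\Psi$ be a scalar wave with data $f,g\in C_c^\infty$. In the limit under consideration $v/t\to2$. The sphere $\Sigma$ in \eqref{eq:kirchhoff} converges to $\Pi$, smoothly on compact sets, and its normal converges to $-e_3$. This gives the classical formula for the radiation field \cite{Fl},
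\[
v\Psi\longrightarrow\Lambda(\Psi):=\frac1{2\pi}\int_\Pi(g-\partial_3f)=\frac1\pi\int_\Pi U\Psi .
\]
On the ray $u=0$ in $H$, the function $v(V+1)\Psi=v\partial_v(v\Psi)$ has a limit, while $v\Psi$ is bounded. That limit must be zero, so $\Lambda((V+1)\Psi)=0$. By \eqref{eq:reduction},
\[
v^qQ_I\phi\longrightarrow P_0(0)\Lambda(\Psi_I)
\]
whenever $\varphi\in C_c^\infty$. As $P_0(0)\neq0$, it remains to find an example with $\Lambda(\Psi_I)\ne0$.

For $\phi$ as in \eqref{eq:potential} we have $\Psi_I=\mathcal M\chi$, where $\mathcal M$ is a differential operator of order $N=d+l+m+2s$. For $y\in\Pi$, let $\mu(y)$ be its principal symbol at the covector $\ud(t-x^3)$. At this covector the symbols of $K$, $U$ and $\Omega_1$ are $|y|^2$, $1$ and $y^1$. Furthermore, $o_{*A}\iota_*^A=1$ and $|X^{AA'}o_{*A}\bar\iota_{*A'}|=|y|/\sqrt2$ on $\Pi$. By \eqref{eq:Psi} and \eqref{eq:null},
\[
|\mu(y)|=2^s|y|^{2d+a}|y^1|^m .
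\]
So there is $b\in C_c^\infty(\{1<r<2\})$ with $\int_\Pi b\mu\ne0$.

Let $\chi$ have the data $(0,(x^3)^Nb)$. The wave equation determines the Taylor series of $\chi$ at $y\in\Pi$ from that of the data. It begins in degree $N+1$, with the term
\[
b(y)\,\frac{(x^3+t)^{N+1}-(x^3-t)^{N+1}}{2(N+1)} .
\]
The operator $U\mathcal M$ has order $N+1$, so only its principal part contributes to $U\mathcal M\chi(y)$. Since $U(x^3+t)=0$, we find
\[
U\Psi_I(y)=\tfrac12(-1)^NN!\,b(y)\mu(y)\qquad(y\in\Pi).
\]
Hence $\Lambda(\Psi_I)\ne0$, and a constant multiple of $\phi$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:plane}
Let $\phi$ be given by \eqref{eq:potential} with $\chi=\exp(t-x^3)$. Then $\max_\omega|Q\phi|$ extends to a positive continuous function on $\{|u|\le v,\ v>0\}$. The same holds for $\max_\omega|Q^0\phi|$ on $\{|u|\le v\}$.
\end{lemma}

\begin{proof}
Let $z=(1-\omega^3)/2$. Then $t-x^3=zv+(1-z)u$, $|o_{*A}o^A|^2=z$ and $|o_{*A}\iota^A|^2=1-z$. By \eqref{eq:null}, $Q\phi=\onab^mF$ with
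\[
F=2^s(o_{*A}o^A)^a(o_{*B}\iota^B)^i\,(1-z)^l\,\widetilde P(zv)\,e^{zv+(1-z)u},
\]
where $\widetilde P(y)=e^{-y}P(y\partial_y)e^y$ is a nonzero polynomial. For $Q^0\phi$, the factor $\widetilde P(zv)$ is replaced by $z^k$. These expressions are smooth in $(u,v,\omega)$.

Fix $(u,v)$ in the stated range. Then $F$ is not identically zero on $\Sph$, but it vanishes at one of the poles, because $a+i>0$. So $|F|$ is not constant, and $\onab F\not\equiv0$. For $j\ge2$, integration by parts shows that $\onab^jF\equiv0$ implies $\onab^{j-1}F\equiv0$. Therefore $\onab^mF\not\equiv0$.
\end{proof}

\subsection{Proof of the lower bounds}

\begin{proposition}\label{prop:lower}
For $t\ge0$ and $r>0$, we have $\mathcal N\gtrsim v^{-q}w_{\delta+q-l}$ if $v\ge1$, and $\mathcal N^0\gtrsim1$ if $v\le1$.
\end{proposition}

\begin{proof}
For a solution $\phi$ and $R>0$, the field $\phi^R(t,x)=\phi(t/R,x/R)$ is again a solution, and
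\begin{equation}\label{eq:scaling}
Q\phi^R(u,v,\omega)=R^{-l}(Q\phi)(u/R,v/R,\omega).
\end{equation}
By Lemma~\ref{lem:radiating}, there is $\varepsilon\in(0,1)$ such that $\operatorname{Re}v^qQ_I\phi^*\ge1/2$ on $H$ when $|u|\le\varepsilon$ and $v\ge1/\varepsilon$. Put $C_0=4\varepsilon^{-2}$. We distinguish three regions.

Assume first that $\jb{v}\ge C_0\jb{u}$. Then $J=\{\nu\ge0:\jb{u}/\varepsilon\le2^\nu\le\varepsilon\jb{v}/2\}$ is not empty. For numbers $c_\nu\ge0$ with $\Vert c\Vert_{\ell^p}=1$, let
\[
\varphi=\sum_{\nu\in J}c_\nu2^{\nu\delta}\varphi^*(2^{-\nu}\cdot).
\]
By \eqref{eq:dilates}, $\Vert\varphi\Vert_{\sigma,p,\delta}\lesssim1$. By \eqref{eq:scaling}, at the point $(u,v)$ of $H$,
\[
\operatorname{Re}Q_I\phi\ge\tfrac12v^{-q}\sum_{\nu\in J}c_\nu2^{\nu(\delta+q-l)}.
\]
Taking the supremum over $c$ and using \eqref{eq:sum} gives the claim.

Assume next that $\jb{v}\le C_0\jb{u}$ and $|u|\ge1$. Here $v^{-q}w_{\delta+q-l}\asymp v^{\delta-l}$ and $|u|/v\ge1/(2C_0)$. Multiply the data of $\chi=\exp(t-x^3)$ by a function in $C_c^\infty(\R^3\setminus\{0\})$ which equals $1$ near $\{1/(2C_0)\le r\le1\}$, and let $\phi$ be the resulting field \eqref{eq:potential}. By \eqref{eq:kirchhoff}, $\phi$ agrees with the field of Lemma~\ref{lem:plane} near the sphere with null coordinates $(u/v,1)$. By that lemma and compactness, $\max_\omega|Q\phi|\gtrsim1$ on this sphere. Now \eqref{eq:scaling} and \eqref{eq:dilates}, with $R=v$, give $\mathcal N\gtrsim v^{\delta-l}$.

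In the remaining region $v\le2C_0$, and a positive constant lower bound suffices. Multiply the data of $\exp(t-x^3)$ by a test function equal to $1$ for $r\le3C_0$. Lemma~\ref{lem:plane} and compactness give $\mathcal N\gtrsim1$ for $1\le v\le2C_0$, and $\mathcal N^0\gtrsim1$ for $v\le1$.
\end{proof}

\subsection{Necessity of the regularity condition}

\begin{proposition}\label{prop:necessity}
Suppose that $\mathcal N$ is finite at a point $(t_0,x_0)$ with $x_0\ne0$. If $t_0=0$, then $\sigma-n\ge3/p$. If $t_0>0$, then $\sigma-n\ge1+1/p$. In both cases the inequality is strict when $1<p<\infty$.
\end{proposition}

\begin{proof}
We may assume that the point lies in $H$. For fields of the form \eqref{eq:potential},
\[
Q_I\phi(t_0,x_0)=\bigl(A(\partial_t,D)\chi\bigr)(t_0,x_0),
\]
where $A$ is a polynomial of degree $M=n+2s$. Its top part $A_M$ is a product of nonzero linear forms. Hence $A_M(1,\omega)$ does not vanish identically on $\Sph$.

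Let $t_0=0$, and let $\chi$ have smooth data $(f,g)$ supported near $x_0$. The wave equation turns the expression above into $A^0(D)f(x_0)+A^1(D)g(x_0)$, with $\deg A^0\le M$ and $\deg A^1\le M-1$. At least one of these is an equality, since $A_M(1,\cdot)\not\equiv0$ on $\Sph$. Also
\[
\Vert\varphi\Vert_{\sigma,p,\delta}\le C\bigl(\Vert f\Vert_{W^{\sigma+2s,p}}+\Vert g\Vert_{W^{\sigma+2s-1,p}}\bigr).
\]
Lemma~\ref{lem:point} in dimension three, applied to $f$ or to $g$, gives $\sigma+2s\ge M+3/p$, with strict inequality if $1<p<\infty$.

Let $t_0>0$. We use a wave which focuses at $(t_0,x_0)$. For $h\in C_c^\infty(-t_0/2,t_0/2)$ and $\rho=|x-x_0|$, put
\[
\chi_0=\frac1{4\pi}\int_{\Sph}h'\bigl(t-t_0+\omega\cdot(x-x_0)\bigr)\ud\omega=\frac{h(t-t_0+\rho)-h(t-t_0-\rho)}{2\rho},
\]
and $\chi=\overline{A_M}(\partial_t,D)\chi_0$. The first expression shows that
\[
Q_I\phi(t_0,x_0)=\Bigl(\frac1{4\pi}\int_{\Sph}|A_M(1,\omega)|^2\ud\omega\Bigr)h^{(2M+1)}(0)+\sum_{j\le2M}C_jh^{(j)}(0).
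\]
The second shows that $\varphi$ is supported in the shell $|\rho-t_0|\le t_0/2$. There it is a combination, with smooth coefficients, of the functions $h^{(j)}(\rho-t_0)$ with $j\le M+2s$. Thus $\Vert\varphi\Vert_{\sigma,p,\delta}\le C\Vert h\Vert_{W^{\sigma+M+2s,p}(\R)}$. Lemma~\ref{lem:point} in dimension one gives $\sigma+M+2s\ge2M+1+1/p$, with strict inequality if $1<p<\infty$.
\end{proof}

\section{Sharp asymptotic behavior of higher spin fields}\label{sec:main}

\subsection{Hertz potentials for all weights}
The first result removes the hypothesis $\delta\notin\mathbb Z$ from \cite[Theorem 7.6]{ABJ}.

\begin{theorem}\label{thm:rep}
Let $s\in\frac12\N$, $\delta\in\R$, $\sigma\ge0$ and $1\le p\le\infty$, with $\sigma\notin\N_0$ if $p\in\{1,\infty\}$. For $\varphi\in Z^{\sigma,p}_\delta$, the solution of \eqref{eq:cauchy} can be written as
\[
\phi_{A\dots F}=\nabla_{AA'}\cdots\nabla_{FF'}\widetilde\chi^{A'\dots F'},
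\]
where $\square\widetilde\chi=0$, $\widetilde\chi|_{t=0}=0$ and
\[
\bigl\Vert\partial_t\widetilde\chi|_{t=0}\bigr\Vert_{\sigma+2s-1,p,\delta+2s-1}\le C\Vert\varphi\Vert_{\sigma,p,\delta}.
\]
The map $\varphi\mapsto\widetilde\chi$ is linear and does not depend on $\sigma$, $p$ or $\delta$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:ABJ}(1), with $\zeta=\varphi$ if $s=1/2$, and with the field $\zeta=\TT\varphi$ of Proposition~\ref{prop:T} if $s\ge1$. The representation follows from uniqueness for \eqref{eq:cauchy}.
\end{proof}

\subsection{The optimal decay result}
We can now state the main theorem. Recall that $w_\gamma$ is defined in \eqref{eq:w}.

\begin{theorem}\label{thm:main}
Let $s\in\frac12\N$, $\delta\in\R$, $\sigma\ge0$ and $1\le p\le\infty$. Let $0\le i\le2s$, and let $k,l,m$ be nonnegative integers with sum $n$. Assume that
\begin{equation}\label{eq:reg}
\sigma-n>\max(3/p,\,1+1/p),\quad\text{with equality allowed if }p\in\{1,\infty\}.
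\end{equation}
Then, for every $\varphi\in Z^{\sigma,p}_\delta$, the solution of \eqref{eq:cauchy} is of class $C^n$, and the following inequalities hold for $t\ge0$ and $r>0$, with $C$ independent of $\varphi$ and of the point.
\begin{enumerate}
\item The full field satisfies
\[
|\nabla^n\phi|\le C\jb{v}^{-1}\,w_{\delta+1-n}\,\Vert\varphi\Vert_{\sigma,p,\delta}.
\]
\item The null components satisfy
\[
|\onab^m\partial_u^l\partial_v^k\phi_i|\le C\jb{v}^{i-2s-1-k}\,w_{\delta+2s+1-i-l}\,\Vert\varphi\Vert_{\sigma,p,\delta}.
\]
\item If $P\neq0$ is a polynomial of degree $k$ and $q$ is given by \eqref{eq:q}, then, for $v\ge1$,
\[
|\onab^m\partial_u^lP(v\partial_v)\phi_i|\le Cv^{-q}\,w_{\delta+q-l}\,\Vert\varphi\Vert_{\sigma,p,\delta}.
\]
\end{enumerate}
Each inequality is optimal at every point. That is, there is $c>0$ such that, at each point of its range, the reverse inequality holds with $c$ in place of $C$ for some nonzero $\varphi\in C_c^\infty\cap Z^{\sigma,p}_\delta$.

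If \eqref{eq:reg} fails, then so does each of the three inequalities. More precisely, their left hand sides are then unbounded on the smooth compactly supported data of norm one. This happens at every point with $t=0$ if $p\le2$, and at every point with $t>0$ if $p\ge2$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item In \cite{ABJ} the factor $r^{-m}$ in $\slashed\nabla^m$ is also differentiated. Where $r\gtrsim\jb{v}$, the Leibniz rule and the inequality $w_{\gamma+1}\lesssim\jb{v}w_\gamma$ turn (2) into
\[
|\partial_v^k\partial_u^l\slashed\nabla^m\phi_i|\lesssim\jb{v}^{i-2s-1-k-m}\,w_{\delta+2s+1-i-l}\,\Vert\varphi\Vert_{\sigma,p,\delta}.
\]
For $t>3r$, (1) reads $|\nabla^n\phi|\lesssim\jb{t}^{\delta-n}\Vert\varphi\Vert_{\sigma,p,\delta}$. The case $p=2$, $\sigma=n+3$, $\delta\notin\mathbb Z$ gives the estimates of \cite[Theorem 7.7]{ABJ}.
\item For a given component and given derivatives, only the weight $\delta=i+l-2s-1$ produces a logarithm in (2). The other integers are not exceptional.
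\item For $p=2$ and $\delta=-s-3/2$, the theorem shows that the rates of \cite{CK} cannot be improved. This applies in particular to the rate $r^{-5/2}$ for $\phi_0$ when $s=1$, and to the rate $r^{-7/2}$ for $\phi_0$ and $\phi_1$ when $s=2$.
\end{enumerate}
\end{remark}

\begin{proof}
Condition \eqref{eq:reg} says that $(\sigma-n,p)$ is admissible. Inequality (3) is \eqref{eq:up2}, and its optimality is Proposition~\ref{prop:lower}. The maximum in \eqref{eq:reg} equals $3/p$ for $p\le2$ and $1+1/p$ for $p\ge2$. So the last assertion, for (3), is Proposition~\ref{prop:necessity}.

The choice $P(z)=z(z-1)\cdots(z-k+1)$ gives (2) and its optimality for $v\ge1$, as well as the last assertion for (2). For $v\le1$ we use \eqref{eq:up3} and the bound $\mathcal N^0\gtrsim1$.

Inequality (1) is \eqref{eq:up1}. Since $|\nabla^n\phi|\gtrsim|\partial_u^n\phi_{2s}|$, the remaining assertions about (1) follow from those about (2) with $i=2s$ and $l=n$.
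\end{proof}

\subsection{The threshold for peeling}
The function $1/v$ is a defining function for null infinity, and $-v^2\partial_v$ is the derivative with respect to it. The case $k=0$ of the next statement concerns peeling, and the case $k>0$ concerns regularity at null infinity.

\begin{corollary}\label{cor:peel}
Let $(\sigma-k,p)$ be admissible, and fix an outgoing radial null ray. The quantity $(v^2\partial_v)^k(v^{2s+1-i}\phi_i)$ is bounded along the ray for every $\varphi\in Z^{\sigma,p}_\delta$ if and only if
\[
\delta<i-2s-1-k,\qquad\text{or}\qquad p=1\text{ and }\delta=i-2s-1-k .
\]
Otherwise it is unbounded for all $\varphi$ outside a meager subset of $Z^{\sigma,p}_\delta$. In particular, for $\sigma>3/2$, all solutions with datum in $H^\sigma_\delta$ peel if and only if $\delta<-2s-1$.
\end{corollary}

\begin{proof}
Let $P(z)=\prod_{j=1}^k(z+a+j)$, so that $q=a+1+k$. The quantity in question equals $v^qP(v\partial_v)\phi_i$. By Theorem~\ref{thm:main}(3), its value at a point of the ray with $v\geq1$ is a linear functional on $Z^{\sigma,p}_\delta$ whose norm is comparable to $w_{\delta+q}$. For fixed $u$, these norms remain bounded as $v\to\infty$ exactly in the cases listed. In the other cases the Banach--Steinhaus theorem applies.
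\end{proof}

\appendix

\section{Two properties of Sobolev spaces}\label{sec:app}

\begin{lemma}\label{lem:trace}
Let $(\alpha,p)$ be admissible and $B=\{|x|\le2\}\subset\R^3$. There is a constant $C$ such that, for every sphere $\Sigma$, of any center and radius, and all smooth $f,h$ supported in $B$,
\[
\operatorname{area}(\Sigma\cap B)\le C,\qquad\sup|f|\le C\Vert f\Vert_{W^{\alpha,p}},\qquad\Vert h\Vert_{L^2(\Sigma)}\le C\Vert h\Vert_{W^{\alpha-1,p}} .
\]
\end{lemma}

\begin{proof}
The second inequality is the Sobolev embedding. The unit normal of $\Sigma$ satisfies $\sum_j|\mathbf n^j|\ge1$, and a line meets $\Sigma$ at most twice. Hence, for $F\ge0$,
\begin{equation}\label{eq:proj}
\int_\Sigma F\le2\sum_{j=1}^3\int_{\R^2}\sup_{x^j}F\;\ud\hat x^j,
\end{equation}
where $\hat x^j$ denotes the two other coordinates. Taking for $F$ the indicator function of $B$ gives the area bound. The third inequality for $p=\infty$ follows from this bound.

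For $2\le p<\infty$, take $F=|h|^p$. Since $\alpha-1>1/p$, we have $W^{\alpha-1,p}(\R)\subset L^\infty(\R)$. The Fubini property \cite[\S2.5.13]{Tr} states that
\[
\int_{\R^2}\Vert h(\cdot,\hat x^j)\Vert^p_{W^{\alpha-1,p}(\R)}\,\ud\hat x^j\le C\Vert h\Vert^p_{W^{\alpha-1,p}(\R^3)} .
\]
This bounds $h$ in $L^p(\Sigma)$, and hence in $L^2(\Sigma)$ by the area bound. The case $1<p<2$ reduces to $p=2$, because $W^{\alpha-1,p}\subset W^{\alpha'-1,2}$ for some $\alpha'>3/2$. For $p=1$, use $\sup_{x^j}|h|^2\le2\int|h||\partial_jh|\,\ud x^j$ in \eqref{eq:proj} to get
\[
\int_\Sigma|h|^2\le C\Vert h\Vert_{L^3}\Vert Dh\Vert_{L^{3/2}}\le C\Vert h\Vert_{W^{2,1}}^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:point}
Let $A$ be a nonzero polynomial of degree $N$ on $\R^d$, and let $\alpha\ge0$. Suppose that $|A(D)f(0)|\le C\Vert f\Vert_{W^{\alpha,p}(\R^d)}$ for all test functions supported in some neighborhood of $0$. Then $\alpha\ge N+d/p$, with strict inequality if $1<p<\infty$.
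\end{lemma}

\begin{proof}
Suppose that the conclusion fails. We may increase $\alpha$ so that it still fails while $\alpha>N-1+d/p$. The terms of order less than $N$ are then bounded by the Sobolev embedding, so we may assume that $A$ is homogeneous. Multiplication by a cutoff extends the bound to all test functions.

The homogeneous polynomials of degree $N$ which satisfy such a bound form a nonzero $GL(d,\R)$-invariant complex subspace. By irreducibility, this subspace contains all of them. Translation invariance now gives $\sup|D^Nf|\le C\Vert f\Vert_{W^{\alpha,p}}$. This contradicts the sharpness of the Sobolev embedding: such an inequality fails for $\alpha<N+d/p$, and also for $\alpha=N+d/p$ when $1<p<\infty$.
\end{proof}

\end{document}
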